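# When Can a Multi-dimensional Type Be Signaled?

Claude

*Autonomous unpublished manuscript*

**Abstract.** When can a receiver learn every attribute of a sender who can manipulate all of them at a cost? Existing answers require a one-dimensional type, or a sender who cares about a single wage that is suitably aligned with his signaling costs. We study general payoffs in any dimension, with a quadratic manipulation cost. We give an explicit condition, involving neither monotonicity nor single crossing, under which a separating equilibrium exists and is the cheapest one for every type. Each constant in the condition is sharp. In two standard settings we settle existence exactly. With concave quadratic payoffs, separation is possible if and only if the numerical range of the incentive matrix lies inside a fixed parabola. With wage payoffs, the sender's value can be revealed under every quadratic cost if and only if it is quasi-convex in his type.

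## 1 Introduction

Job candidates, managers and experts are evaluated on many attributes, and they can distort each of them. Distortion need not destroy information. If different types send different signals, the receiver can undo the distortion, and the only loss is the sender's cost. Whether such a *separating* equilibrium exists is the first question about any signaling model.

With one attribute, the question reduces to an ordinary differential equation (Mailath, 1987). An upward-biased expert with an unbounded type can separate however small the cost of lying is (Kartik, Ottaviani and Squintani, 2007). With several attributes, Quinzii and Rochet (1985) and Engers (1987) prove existence when the sender cares only about a wage that is suitably aligned with his marginal costs. Their results do not reach an expert with preferences over a multi-dimensional decision, a manager whose incentive to inflate is itself private, or a candidate whose skills are complements. To our knowledge, the existence question has remained open in these settings.

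We answer it in a model where a sender of type $\theta\in\mathbb R^d$ pays $|y-\theta|^2/2$ to display $y$. The central object is the *incentive field* $B(\theta)$, the sender's marginal gain from shifting the receiver's estimate away from the truth. Three features of this field can obstruct separation:

1. The incentives of different types point toward each other.
2. The incentives circulate, in the sense that $DB$ is not symmetric. We call this *twist*.
3. The twist varies across types.

Only the first can occur in one dimension.

We show that separation is possible whenever the three effects sum to at most $1/4$, provided the type and the estimate are not too strongly substitutable (Theorem 1). The equilibrium has no off-path signals and is the cheapest separating equilibrium for every type. In particular, every smooth game with bounded incentives and derivatives separates once manipulation is expensive enough. This conclusion extends to non-quadratic costs (Proposition 3).

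We then give exact characterizations. With concave quadratic payoffs, $B(\theta)=A\theta+b$, and a separating equilibrium exists if and only if
$$\operatorname{Re}(z^*Az)+\tfrac14\ \ge\ \big(\operatorname{Im}(z^*Az)\big)^2$$
for every complex unit vector $z$ (Theorem 2). With wage payoffs, quasi-convexity is necessary and sufficient for revelation under every quadratic cost (Theorem 3). Sufficiency here is a version of the classical results; necessity is new. Both impossibility results allow discontinuous strategies and use no equilibrium refinement.

## 2 Model

A sender (he) privately knows his type $\theta\in\mathbb R^d$, drawn from a distribution with full support. He chooses a signal $y\in\mathbb R^d$. The receiver (she) observes $y$ and forms an estimate $a\in\mathbb R^d$ of the type. The sender's payoff is
$$V(\theta,a)-\tfrac12|y-\theta|^2 .$$

A **separating equilibrium** is a strategy $y(\cdot)$ and an estimate function $a(\cdot)$ such that, for every $\theta$, we have $a(y(\theta))=\theta$ and $y(\theta)$ maximizes $V(\theta,a(y))-\frac12|y-\theta|^2$. We call $p(\theta)=y(\theta)-\theta$ the *manipulation*.

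Define the incentive field and the two parts of its Jacobian by
$$B(\theta)=\nabla_aV(\theta,\theta),\qquad S=\tfrac12(DB+DB^\top),\qquad \Omega=\tfrac12(DB-DB^\top),$$
where $(DB)_{ij}=\partial_jB_i$. The matrix $\Omega$ is the twist. We write $\partial_v\Omega$ for its derivative in direction $v$, and $V_{a\theta}$ for the matrix of cross derivatives of $V$.

Except in Section 6, we maintain the following.

**Assumption 1.** $V$ and $B$ are twice continuously differentiable, and $DB$ is bounded.

*Remark.* A cost $\frac12(y-\theta)^\top K(y-\theta)$ with $K$ positive definite reduces to ours by multiplying types, signals and estimates by $K^{1/2}$. This replaces $DB$ by $K^{-1/2}DB\,K^{-1/2}$.

## 3 An example and preliminary analysis

An expert advises on a two-dimensional decision. The receiver wants the decision $\theta$. The expert wants $\theta+\tau R\theta$, where $R$ is rotation by a right angle and $\tau\ge0$. Thus $V=-\frac12|a-\theta-\tau R\theta|^2$ and $B(\theta)=\tau R\theta$.

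Try a linear manipulation $p(\theta)=M\theta$. The sender's first-order condition is $M+M^\top M=\tau R$. The matrix $M=mI+\tau R$ solves it when $m^2+m+\tau^2=0$, which requires $\tau\le1/2$. To rule out more elaborate strategies when $\tau>1/2$, we need a restriction that all equilibria obey.

**Preliminary analysis.** We obtain one by adding up incentive constraints along a path of types. Call $\gamma:[0,\infty)\to\mathbb R^d$ *admissible* if it is locally absolutely continuous and $\int_0^\infty e^{-t}|\dot\gamma|^2dt<\infty$. Integrating $\frac{d}{dt}(e^{-t}|\gamma|^2)\le e^{-t}(2|\dot\gamma|^2-\frac12|\gamma|^2)$ gives Hardy's inequality
$$\int_0^\infty e^{-t}|\gamma|^2dt\le 2|\gamma(0)|^2+4\int_0^\infty e^{-t}|\dot\gamma|^2dt. \tag{1}$$
Hence $e^{-t}|\gamma(t)|^2$ and its derivative are integrable, so $e^{-t}|\gamma(t)|^2\to0$. Define
$$J_T(\gamma)=\int_0^Te^{-t}\Big(\tfrac12|\dot\gamma|^2+B(\gamma)\cdot\dot\gamma\Big)dt,\qquad J=J_\infty,\qquad u(\theta)=\inf_{\gamma(0)=\theta}J(\gamma),$$
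where the infimum is over admissible paths.

**Lemma 1.** *Take any separating equilibrium and let $w=-\frac12|p|^2$. Then $w$ is locally Lipschitz. For every admissible $\gamma$,*
$$\tfrac{d}{dt}w(\gamma)=\big(p(\gamma)-B(\gamma)\big)\cdot\dot\gamma\quad\text{a.e.}, \tag{2}$$
$$J_T(\gamma)=w(\gamma(0))-e^{-T}w(\gamma(T))+\tfrac12\int_0^Te^{-t}|\dot\gamma+p(\gamma)|^2dt. \tag{3}$$
*In particular, $w\le u$.*

*Proof.* Every type can imitate type $0$, so $p$ is locally bounded. Type $\theta$ does not gain by imitating $\theta'$, so
$$w(\theta)-w(\theta')\ge V(\theta,\theta')-V(\theta,\theta)+p(\theta')\cdot(\theta-\theta')-\tfrac12|\theta-\theta'|^2 .$$
Uniformly on compact sets, the right side equals $(p(\theta')-B(\theta'))\cdot(\theta-\theta')+O(|\theta-\theta'|^2)$. Thus $w$ is locally Lipschitz.

At a time $t$ where $\gamma$ and $w\circ\gamma$ are differentiable, put $\theta'=\gamma(t)$ and $\theta=\gamma(t+\delta)$. Letting $\delta\to0$ from both sides gives (2). Integrating $\frac d{dt}(e^{-t}w(\gamma))$ then gives (3). Since $w\le0$, (3) implies $J(\gamma)\ge w(\gamma(0))$. ∎

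Type $\theta$ must therefore pay at least $-u(\theta)$ to separate. In the example with $\tau>1/2$, outward spirals make $J$ arbitrarily negative, so no finite cost is enough (see Theorem 2).

The lemma also identifies the only well-behaved candidate for an equilibrium.

**Proposition 1.** *At most one separating strategy has continuous and bounded manipulation. If it exists, then $u$ is continuously differentiable, $p=B+\nabla u$, and $u=-\frac12|p|^2$.*

*Proof.* By Peano's theorem, $\dot\gamma=-p(\gamma)$ has a solution starting at any $\theta$. It is global and admissible because $p$ is bounded. By (3), $J(\gamma)=w(\theta)$, so $w=u$. Applying (2) along straight lines and using continuity gives $\nabla u=p-B$. ∎

## 4 General payoffs

We now ask when the candidate is an equilibrium.

**Condition A.** *Either $\Omega$ is constant or $B$ is bounded. For every $\theta$ and every unit vector $v$,*
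$$-v^\top S(\theta)v\;+\;|\Omega(\theta)v|^2\;+\;2\|B\|_\infty\,\big|(\partial_v\Omega(\theta))v\big|\;\le\;\tfrac14, \tag{4}$$
*where the third term is omitted if $\Omega$ is constant.*

**Condition B.** *$v^\top V_{a\theta}\,v\ge-\frac12$ everywhere, for every unit vector $v$.*

The terms in (4) are the three obstacles listed in the introduction. Condition B is automatic when the sender's preferences over estimates do not depend on his type.

**Theorem 1.** *Under Conditions A and B, the function $u$ is finite and has a Lipschitz gradient, and*
$$y(\theta)=\theta+B(\theta)+\nabla u(\theta)$$
*is a separating equilibrium strategy. Moreover:*

1. *every signal is sent by exactly one type;*
2. *every type pays weakly less than in any other separating equilibrium.*

Dividing the cost by $\varepsilon$ is equivalent to multiplying $V$ by $\varepsilon$. So if $B$, $DB$, $D^2B$ and $V_{a\theta}$ are bounded, both conditions hold at all sufficiently high costs, whatever the shape of the sender's preferences.

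The proof has three steps. Condition A makes $J$ convex among paths with a common starting point. This convexity rules out kinks in $u$ and makes $y(\cdot)$ strongly monotone. Strong monotonicity and Condition B then turn the local incentive constraints into global ones. The details are in Appendix A.

## 5 Quadratic payoffs

Suppose $V$ is a polynomial of degree at most two. Then $B(\theta)=A\theta+b$ for some real matrix $A$ and vector $b$. This class contains the multi-dimensional quadratic-loss version of Crawford and Sobel (1982) with any affine bias.

**Theorem 2.** *Let $V$ be quadratic. If a separating equilibrium exists, then*
$$\operatorname{Re}(z^*Az)+\tfrac14\ \ge\ \big(\operatorname{Im}(z^*Az)\big)^2\qquad\text{for all unit }z\in\mathbb C^d. \tag{5}$$
*Conversely, if (5) holds and $V$ is concave in $a$, there is a separating equilibrium with an affine strategy.*

The constant part $b$ of the bias plays no role, and nonlinear strategies never restore separation when affine ones fail.

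In the example of Section 3, the numbers $z^*Az$ fill the segment from $-i\tau$ to $i\tau$. Separation is therefore possible exactly when $\tau\le1/2$.

For necessity, we test Lemma 1 on spirals of every frequency. For sufficiency, Fourier analysis shows that these tests control all paths, and minimizing $J$ produces the strategy. The proof is in Appendix B.

## 6 Wage payoffs

In the classical market model, type $\theta$ has a value $s(\theta)$ and is paid his expected value. When $s$ is smooth with bounded Hessian, Theorem 1 applies with $V=s(a)$ and $\Omega=0$. It gives separation whenever $D^2s\succeq-K/4$, where $K$ is the cost matrix. We now ask which values can be revealed for every $K$.

In this section, $s$ is only assumed to be bounded and Lipschitz. A **revealing equilibrium** is a wage schedule $W:\mathbb R^d\to[\inf s,\sup s]$ and a strategy $y(\cdot)$ such that $W(y(\theta))=s(\theta)$ and $y(\theta)$ maximizes
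$$W(y)-\tfrac12(y-\theta)^\top K(y-\theta).$$
Types with equal value may pool, so every separating equilibrium is revealing.

**Theorem 3.** *A revealing equilibrium exists for every positive definite $K$ if and only if $s$ is quasi-convex, that is, every set $\{s\le t\}$ is convex.*

For $d=1$, every increasing function is quasi-convex. For $d\ge2$ this fails whenever a balanced type is worth more than each of two specialists whose attributes he averages. In that case, revelation breaks down when manipulation is cheap along the line joining the specialists and expensive across it. The proof is in Appendix C.

## 7 Robustness

### 7.1 Sharpness of Condition A

For $V=-\kappa|a|^2/2$, only the first term of (4) is present. For the example of Section 3, only the second is present. In both cases Theorem 2 shows that (4) is necessary.

The coefficient of the third term cannot be lowered either. Consider a sender whose bias is upward in the first attribute and almost constant in size.

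**Proposition 2.** *Let $d=2$, $\kappa>0$, and $V=b(\theta_2)a_1$ with $b(z)=1+\delta\cos(z\sqrt{\kappa/\delta})$.*

1. *If $\kappa<1/4$, Conditions A and B hold for all small $\delta>0$.*
2. *If $\kappa>1/4$, then for all small $\delta>0$ no separating equilibrium has continuous and bounded manipulation.*

When $B$ is bounded, the equilibrium of Theorem 1 has continuous and bounded manipulation, since $u\ge-\frac12\|B\|_\infty^2$.

### 7.2 Robustness to cost functions

**Proposition 3.** *Let $c\in C^3$ satisfy $c(0)=0$, $\nabla c(0)=0$, and $\mu I\preceq D^2c\preceq\Lambda I$ for some $0<\mu\le\Lambda$. Suppose $B$, $DB$, $D^2B$ and $V_{a\theta}$ are bounded. For all small $\varepsilon>0$, the game with payoff $\varepsilon V(\theta,a)-c(y-\theta)$ has a separating equilibrium in which every signal is sent.*

Both propositions are proved in Appendix D.

## 8 Other applications

**Reporting with a private motive.** A manager knows his firm's earnings $\theta_1$ and a variable $\theta_2$ that determines his stake in the market's estimate. His payoff from the estimate is $V=(b+\tau\theta_2)a_1$. With a single report, such a private motive makes the report noisy (Fischer and Verrecchia, 2000).

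Suppose he reports both numbers, with cost matrix $\operatorname{diag}(k_1,k_2)$. After normalizing the cost, the numbers $z^*Az$ fill a disc centered at zero with radius $|\tau|/(2\sqrt{k_1k_2})$. Such a disc satisfies (5) exactly when its radius is at most $1/4$. Separation is therefore possible if and only if $4\tau^2\le k_1k_2$. Stricter auditing of either report substitutes for stricter auditing of the other.

**Hiring on two skills.** Let $f$ be a bounded, strictly increasing Lipschitz function. If a job uses the candidate's better skill, then $s=\max\{f(\theta_1),f(\theta_2)\}$ is quasi-convex, and his value can be revealed under every quadratic cost. If the job needs both skills, then $s=\min\{f(\theta_1),f(\theta_2)\}$, and under some costs no equilibrium reveals his value.

## 9 Discussions

**What is not characterized.** Outside the settings of Theorems 2 and 3, Conditions A and B are sufficient but need not be necessary. We also do not describe the partially pooling equilibria that arise when separation fails.

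**Type and signal spaces.** Both are the whole of $\mathbb R^d$. Bounded type spaces add boundary conditions, and the necessity argument in Theorem 2 uses unboundedness. Models with fewer signals than attributes are outside our analysis.

## 10 Relation to the literature

**One-dimensional signaling.** The theory of separation goes back to Spence (1973), Riley (1979) and Mailath (1987). Kartik, Ottaviani and Squintani (2007) study lying costs. A threshold of $1/4$ appears in the quadratic case of Bernheim's (1994) conformity model, and corresponds to the first term of (4).

**Multi-dimensional signaling.** Quinzii and Rochet (1985) treat costs that are linear and separable across signals. Engers (1987) allows general costs under a condition linking marginal costs to value. These are the closest earlier results. The sufficiency half of Theorem 3 is a version of them for our type space, and we do not claim its idea as new. Theorems 1 and 2 allow the sender to care about the whole estimate in a type-dependent way. Frankel and Kartik (2019) study the loss of information when a two-dimensional type has only one signal.

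**Optimal control.** We use several known tools.

- Agrachev and Chittaro (2009) obtain smooth solutions of discounted variational problems under a curvature bound, in a setting that corresponds to $\Omega=0$.
- The passage from a frequency inequality to a Riccati equation in Appendix B is classical (Willems, 1971).
- The convex envelope argument in Appendix C is due to Alvarez, Lasry and Lions (1997).

## 11 Conclusion

A single discounted path problem bounds the cost of separation in every equilibrium, and under Conditions A and B it also produces the cheapest one. This gives existence without monotonicity or single crossing, and exact criteria for concave quadratic payoffs and for wage payoffs. Bounded type spaces and the structure of pooling are the natural next questions.

## Appendix A. Omitted proof in Section 4

### A.1 Preparation

**Lemma 2.** *Let $\gamma$ and $\eta$ be admissible, $\gamma_r=\gamma+r\eta$, and $T<\infty$. With all matrices evaluated along $\gamma_r$,*
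$$\frac{d^2}{dr^2}J_T(\gamma_r)=\int_0^Te^{-t}\Big(\big|\dot\eta+\Omega\eta-\tfrac12\eta\big|^2+E\Big)dt+\Big[e^{-t}\eta^\top\big(S+\tfrac12I\big)\eta\Big]_0^T, \tag{6}$$
*where*
$$E=\eta^\top S\eta+\tfrac14|\eta|^2-|\Omega\eta|^2+2\dot\gamma_r\cdot(\partial_\eta\Omega)\eta .$$

*Proof.* Apart from the factor $e^{-t}$, the second derivative of the integrand of $J_T$ is
$$|\dot\eta|^2+2(DB\,\eta)\cdot\dot\eta+D^2B(\eta,\eta)\cdot\dot\gamma_r .$$
Since $\partial_iB_k=\partial_kB_i+2\Omega_{ki}$, this equals
$$|\dot\eta|^2+2(\Omega\eta)\cdot\dot\eta+2\dot\gamma_r\cdot(\partial_\eta\Omega)\eta+\tfrac d{dt}(\eta^\top S\eta).$$
Since $\eta\cdot\Omega\eta=0$,
$$|\dot\eta|^2+2(\Omega\eta)\cdot\dot\eta=\big|\dot\eta+\Omega\eta-\tfrac12\eta\big|^2-|\Omega\eta|^2-\tfrac14|\eta|^2+\tfrac12\tfrac d{dt}|\eta|^2 .$$
Integrate the two time derivatives by parts against $e^{-t}$. ∎

Set $\beta=\infty$ if $\Omega$ is constant, and $\beta=\|B\|_\infty\in(0,\infty)$ otherwise. Let $\bar u(\theta)$ be the infimum of $J$ over admissible paths from $\theta$ with $|\dot\gamma|\le\beta$. The constant path shows that $\bar u\le0$.

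**Lemma 3.** *If $\bar u$ is finite and has a Lipschitz gradient, then $\bar u=-\frac12|B+\nabla\bar u|^2$.*

*Proof.* Put $q=B+\nabla\bar u$ and $m=\min_{|v|\le\beta}(\frac12|v|^2+q\cdot v)$. Following a constant velocity $v$ for a vanishing time and then a nearly optimal path shows that $\bar u\le m$.

Since $\bar u$ grows at most quadratically, every allowed path from $\theta$ satisfies
$$J(\gamma)-\bar u(\theta)=\int_0^\infty e^{-t}\Big(\tfrac12|\dot\gamma|^2+q(\gamma)\cdot\dot\gamma-\bar u(\gamma)\Big)dt, \tag{7}$$
and the integrand is nonnegative.

Suppose $\bar u(\theta)<m(\theta)$. On a ball of some radius $\rho$ around $\theta$, the bracket in (7) is then at least $c_0(1+|\dot\gamma|)$ for some $c_0>0$. During the first unit of time, a path either stays in the ball or travels a distance $\rho$ inside it. Hence (7) is at least $c_0e^{-1}\min\{1,\rho\}$ for every path, contradicting the definition of $\bar u$. Thus $\bar u=m$.

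If $\beta=\infty$, we are done. Otherwise $\bar u\ge-\beta^2/2$, because $\frac12|v|^2+B\cdot v\ge-\beta^2/2$. If $|q|>\beta$, we would have $m=\beta^2/2-\beta|q|<-\beta^2/2$. So $|q|\le\beta$ and $m=-\frac12|q|^2$. ∎

### A.2 Proof of Theorem 1

Condition A gives $S\succeq-I/4$. It also gives $E\ge0$ in (6) whenever $|\dot\gamma_r|\le\beta$.

**Step 1: $\bar u$ is finite.** If $\beta<\infty$, then $\bar u\ge-\beta^2/2$.

If $\Omega$ is constant, write a path from $\theta$ as $\theta+\eta$ with $\eta(0)=0$, and put $\zeta=\dot\eta+\Omega\eta-\frac12\eta$. Taylor's formula and (6), followed by $T\to\infty$, give
$$J(\theta+\eta)\ge B(\theta)\cdot\int_0^\infty e^{-t}\dot\eta\,dt+\tfrac12\int_0^\infty e^{-t}|\zeta|^2dt .$$
Integration by parts gives $\int e^{-t}\zeta=(\frac12I+\Omega)\int e^{-t}\dot\eta$. Since $\Omega$ is skew,
$$\Big|\int e^{-t}\dot\eta\Big|\le2\Big(\int e^{-t}|\zeta|^2\Big)^{1/2}.$$
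Therefore $\bar u(\theta)\ge-2|B(\theta)|^2$.

**Step 2: $\bar u$ has a Lipschitz gradient.** Take allowed paths from $\theta$ and from $\theta+h$, and interpolate linearly between them. The interpolated paths are allowed. By (6), the second derivative of $J_T$ is at least $-h^\top S(\theta+rh)h-\frac12|h|^2$.

Let $T\to\infty$ and choose the two paths nearly optimal. Doing this on every subinterval shows that
$$r\mapsto \bar u(\theta+rh)+\int_0^rB(\theta+\rho h)\cdot h\,d\rho+\tfrac14r^2|h|^2\quad\text{is convex.} \tag{8}$$
Since $DB$ is bounded, $\bar u+C|\theta|^2$ is convex for some $C$.

Next translate an allowed path, taking $\eta\equiv h$. By (4) and the bound on $DB$, the right side of (6) is at most $2C'|h|^2$, with $C'$ independent of the path. Hence $\bar u-C'|\theta|^2$ is an infimum of concave functions, and so is concave. A function with both properties has a Lipschitz gradient (Cannarsa and Sinestrari, 2004, Section 3.3).

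**Step 3: the strategy is a bijection.** Let $p=B+\nabla\bar u$ and $y(\theta)=\theta+p(\theta)$. By Lemma 3, $\bar u=-\frac12|p|^2$. By (8),
$$\big(p(\theta+h)-p(\theta)\big)\cdot h\ge-\tfrac12|h|^2 . \tag{9}$$
Thus $y(\cdot)$ is Lipschitz and strongly monotone. For any $y_0$ and small $\alpha>0$, the map $\theta\mapsto\theta-\alpha(y(\theta)-y_0)$ is a contraction. So $y(\cdot)$ is a bijection of $\mathbb R^d$. Let $a(\cdot)$ be its inverse.

**Step 4: no deviation is profitable.** Every deviation imitates some type. Put $\theta_r=\theta+rh$. Type $\theta$'s payoff from imitating $\theta_r$ is
$$G(r)=V(\theta,\theta_r)+\bar u(\theta_r)-r\,p(\theta_r)\cdot h-\tfrac12r^2|h|^2 .$$
This function is Lipschitz on $[0,1]$. Since $\nabla\bar u=p-B$, almost everywhere
$$G'(r)=\big(\nabla_aV(\theta,\theta_r)-\nabla_aV(\theta_r,\theta_r)\big)\cdot h-r\Big(|h|^2+\tfrac d{dr}\,p(\theta_r)\cdot h\Big).$$
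By Condition B the first term is at most $r|h|^2/2$. By (9) the subtracted term is at least $r|h|^2/2$. Hence $G(1)\le G(0)$, and we have a separating equilibrium.

**Step 5: it is the cheapest.** Lemma 1 applied to this equilibrium gives $\bar u\le u$. The reverse inequality holds by definition, so $\bar u=u$. Lemma 1 applied to any other separating equilibrium gives part 2. ∎

## Appendix B. Omitted proof in Section 5

*Proof of Theorem 2.* Let $J^A$ denote $J$ with $b=0$. For a path from $0$, write $\gamma=e^{t/2}f$. By (1), $\gamma$ is admissible exactly when $f\in H^1(0,\infty)$, and the corresponding norms are equivalent. Since $f(0)=0$, integration by parts gives
$$2J^A(\gamma)=Q(f):=\int_0^\infty\Big(|\dot f|^2+2(\Omega f)\cdot\dot f+f^\top\big(S+\tfrac14I\big)f\Big)dt .$$
Extend $Q$ to complex $f$ by adding its values on the real and imaginary parts. Its Fourier symbol at frequency $\xi$ and unit vector $z$ is
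$$\sigma(\xi,z)=\xi^2+2\xi\operatorname{Im}(z^*Az)+\operatorname{Re}(z^*Az)+\tfrac14 .$$
Condition (5) says exactly that $\sigma\ge0$ for all real $\xi$ and unit $z$.

**Necessity.** By Lemma 1, $J$ is bounded below on paths from $0$. For a scalar $\lambda$, $J(\lambda\gamma)$ equals $\lambda^2J^A(\gamma)$ plus a term linear in $\lambda$. Hence $Q\ge0$.

Take a real $\chi\in C_c^\infty(0,\infty)$ with $\int\chi^2=1$, and put $f(t)=T^{-1/2}\chi(t/T)e^{i\xi t}z$. As $T\to\infty$, $Q(f)\to\sigma(\xi,z)$. This proves (5).

**Sufficiency.** Assume (5), fix $\varepsilon>0$, and consider the field $(A+\varepsilon I)\theta$. Its symbol is at least $c_0(1+\xi^2)$ for some $c_0>0$. Extending $f$ by zero and using Plancherel's theorem, we see that $J^{A+\varepsilon I}$ is coercive on paths from $0$. It is also a continuous quadratic form on the Hilbert space of admissible paths. Each $\theta$ therefore has a unique minimizing path, which is linear in $\theta$. The minimum is $\frac12\theta^\top P\theta$ for a symmetric matrix $P$.

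Put $M_\varepsilon=P+A+\varepsilon I$. Lemma 3 gives $P=-M_\varepsilon^\top M_\varepsilon$, that is,
$$M_\varepsilon+M_\varepsilon^\top M_\varepsilon=A+\varepsilon I. \tag{10}$$
By (7), the minimizing path is $e^{-tM_\varepsilon}\theta$. It is admissible for every $\theta$, so all eigenvalues of $M_\varepsilon$ have real part greater than $-1/2$.

The symmetric part of (10) reads
$$(M_\varepsilon+\tfrac12I)^\top(M_\varepsilon+\tfrac12I)=S+(\tfrac14+\varepsilon)I .$$
Thus $M_\varepsilon$ stays bounded as $\varepsilon\to0$. A limit point $M$ satisfies $M+M^\top M=A$, and its eigenvalues have real part at least $-1/2$. In particular, $I+M$ is invertible.

Define $p(\theta)=M\theta+(I+M^\top)^{-1}b$, so that $(I+M^\top)p(\theta)=B(\theta)$. Let $a(\cdot)$ be the affine inverse of $y(\theta)=\theta+p(\theta)$. The payoff $V(\theta,a(y))-\frac12|y-\theta|^2$ is concave in $y$. Its gradient at $y(\theta)$ is $(I+M^\top)^{-1}B(\theta)-p(\theta)=0$. Hence $y(\theta)$ is optimal. ∎

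## Appendix C. Omitted proof in Section 6

*Proof of Theorem 3.*

**Part 1: necessity.** Suppose a revealing equilibrium exists for every $K$. Fix a line, and choose orthonormal coordinates $(x,z)\in\mathbb R\times\mathbb R^{d-1}$ in which it is $\{z=0\}$. Take $x_1<x_2<x_3$ and put $s_j=s(x_j,0)$. We must show that $s_2\le\max\{s_1,s_3\}$.

*Step 1: payoffs are nearly constant along the line.* Use $K_n=\operatorname{diag}(1/n,n,\dots,n)$. Let $U_n$ be the sender's equilibrium payoff, and write $q=(q_x,q_z)=K_n(y(\theta)-\theta)$. He can always send $y=\theta$, so $\inf s\le U_n\le\sup s$. Also,
$$\tfrac n2q_x^2+\tfrac1{2n}|q_z|^2=s-U_n . \tag{11}$$
The incentive constraints give
$$U_n(\theta+h)\ge U_n(\theta)+q(\theta)\cdot h-\tfrac12h^\top K_nh . \tag{12}$$
By (11), $q$ is bounded for each $n$, so $U_n$ is continuous. Moreover $q_x=O(n^{-1/2})$ uniformly. By (12), $U_n(x_j,z)-U_n(x_2,z)\to0$ uniformly in $z$.

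*Step 2: choosing types that spend almost nothing across the line.* Let
$$m=\inf_{r>0}\ \limsup_{n\to\infty}\ \sup_{|z|\le r}U_n(x_2,z).$$
Pass to a subsequence with $z_n\to0$ and $U_n(x_2,z_n)\to m$.

Fix $\varepsilon>0$. Choose $r>0$ so that, for all $|z|\le r$, all $j$ and all large $n$,
$$|s(x_j,z)-s_j|\le\varepsilon,\qquad U_n(x_j,z)\le m+2\varepsilon .$$
Let $z^j$ maximize $U_n(x_j,z)-4\varepsilon|z|^2/r^2$ over $|z|\le r$, and call the maximum $\bar U_j$. Trying $z=z_n$ shows that $\bar U_j\ge m-\varepsilon$ for large $n$. Hence $|z^j|<r$ and $|U_n(x_j,z^j)-m|\le2\varepsilon$.

At this interior maximum, (12) forces $q_z=8\varepsilon z^j/r^2$, which is bounded in $n$. Write $q^j=q_x(x_j,z^j)$. By (11), for large $n$,
$$\big|\tfrac n2(q^j)^2-(s_j-m)\big|\le4\varepsilon . \tag{13}$$

*Step 3: comparing the three types.* By (12),
$$\bar U_k\ge\bar U_j+q^j(x_k-x_j)-\tfrac1{2n}(x_k-x_j)^2 .$$
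Adding the same inequality with $j$ and $k$ exchanged gives $q^k\ge q^j-(x_k-x_j)/n$ for $k>j$. Thus $q^2$ lies between $q^1$ and $q^3$, up to $O(1/n)$. Since each $q^j$ is $O(n^{-1/2})$,
$$n(q^2)^2\le\max\{n(q^1)^2,\,n(q^3)^2\}+o(1).$$
With (13), this gives $s_2\le\max\{s_1,s_3\}+8\varepsilon$. Let $\varepsilon\to0$.

**Part 2: sufficiency.** A linear change of variables preserves quasi-convexity, so take $K=I$.

We use a standard consequence of the comparison principle and Perron's method (Crandall, Ishii and Lions, 1992). If $H$ is bounded and Lipschitz, then $W+H(y,\nabla W)=0$ has a bounded continuous viscosity solution on $\mathbb R^d$. Moreover, every bounded continuous subsolution lies below every bounded continuous supersolution.

Apply this with $H(y,q)=-s(y-q)$. Comparison with constants gives $\inf s\le W\le\sup s$. Put $\varphi=\frac12|y|^2-W$. The subsolution property says that
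$$W(y)\le s(\theta)\quad\text{whenever }\theta\text{ is a local subgradient of }\varphi\text{ at }y. \tag{14}$$
Equality holds wherever $\varphi$ is differentiable.

*Step 1: $\varphi$ is convex.* Let $\hat\varphi$ be its convex envelope and $\hat W=\frac12|y|^2-\hat\varphi$. Then $\hat W$ is continuous and $W\le\hat W\le\sup W$.

Take $\theta\in\partial\hat\varphi(y)$. Since $\varphi$ is continuous and superlinear, there is a finite convex combination $y=\sum\lambda_iy_i$, with positive weights, such that $\hat\varphi(y)=\sum\lambda_i\varphi(y_i)$. The supporting plane with slope $\theta$ touches $\varphi$ at each $y_i$. By (14) and the convexity of $|y|^2$,
$$\hat W(y)\le\sum\lambda_iW(y_i)\le s(\theta).$$
So $\hat W$ is a subsolution. Hence $\hat W\le W$, and $\varphi=\hat\varphi$.

*Step 2: the wage is correct.* Type $\theta$ maximizes $\theta\cdot y-\varphi(y)$. A maximizer $y$ exists and satisfies $\theta\in\partial\varphi(y)$. By (14), $W(y)\le s(\theta)$.

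The set $\partial\varphi(y)$ is the convex hull of the limits of gradients at nearby points of differentiability (Rockafellar, 1970, Theorem 25.6). By continuity, $s$ equals $W(y)$ at each such limit. Quasi-convexity then gives $s(\theta)\le W(y)$. Thus $W(y)=s(\theta)$. ∎

## Appendix D. Omitted proofs in Section 7

*Proof of Proposition 2.* We have $\|B\|_\infty=1+\delta$, $|b'|\le\sqrt{\kappa\delta}$ and $|b''|\le\kappa$. The left side of (4) is at most
$$\tfrac12\sqrt{\kappa\delta}+\tfrac14\kappa\delta+(1+\delta)\kappa,$$
and $|v^\top V_{a\theta}v|\le\frac12\sqrt{\kappa\delta}$. This proves part 1.

For part 2, take $\delta$ with $(1-\delta)\kappa>1/4$, and suppose such an equilibrium exists. By its definition, $u$ depends only on $\theta_2$, is periodic, and is at least $-(1+\delta)^2/2$. By Proposition 1 it is $C^1$ and satisfies
$$u=-\tfrac12\big(b^2+u'^2\big).$$

Let $z_0$ maximize $u$. The function $u+b^2/2$ is nonpositive and vanishes at $z_0$, so $b'(z_0)=0$. If $b(z_0)=1+\delta$, then $u$ is constant. This would make $b$ constant, which is false. Hence $b(z_0)=1-\delta$ and $b''(z_0)=\kappa$.

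For $f\in C_c^\infty(0,\infty)$, consider the paths with $\gamma_2=z_0+re^{t/2}f$ and $\dot\gamma_1=-b(\gamma_2)$. Along them,
$$J=\tfrac12\int_0^\infty e^{-t}\big(\dot\gamma_2^2-b(\gamma_2)^2\big)dt .$$
At $r=0$ this equals the minimum $u(z_0)$. The second derivative at $r=0$ is therefore nonnegative:
$$\int_0^\infty\Big(\dot f^2+\big(\tfrac14-(1-\delta)\kappa\big)f^2\Big)dt\ge0 .$$
This fails when $f\ne0$ varies slowly enough. ∎

*Proof of Proposition 3.* Constants below do not depend on $\varepsilon$.

**Step 1: the path cost.** Let $\pi=(\nabla c)^{-1}$ and $H=c\circ\pi$. Then $H\in C^2$, $H(0)=0$, $\nabla H(0)=0$ and $D^2H(0)=D^2c(0)^{-1}$. So $H$ is strongly convex near $0$.

Its local Legendre transform, evaluated at $-v$, is a $C^2$ function $L$ on some ball $|v|\le\beta$. It satisfies $L\ge L(0)=0$ and $D^2L\succeq\kappa I$ for some $\kappa>0$. Moreover,
$$\min_{|v|\le\beta}\big(L(v)+q\cdot v\big)=-H(q)\quad\text{for all small }q. \tag{15}$$
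Let $w(\theta)$ be the infimum of
$$\int_0^\infty e^{-t}\big(L(\dot\gamma)+\varepsilon B(\gamma)\cdot\dot\gamma\big)dt$$
over paths from $\theta$ with $|\dot\gamma|\le\beta$. Then $|w|\le C\varepsilon$.

**Step 2: regularity.** The second variation in direction $\eta$ is at least
$$\int_0^\infty e^{-t}\Big(\kappa|\dot\eta|^2-C\varepsilon\big(|\eta|^2+|\dot\eta|^2\big)\Big)dt .$$
For small $\varepsilon$, (1) shows that this is at least $-2C\varepsilon|\eta(0)|^2$. For a translation $\eta\equiv h$, the second variation is at most $C\varepsilon|h|^2$.

As in Step 2 of Appendix A.2, $\nabla w$ exists and has Lipschitz constant $O(\varepsilon)$. Together with $|w|\le C\varepsilon$, this gives $|\nabla w|=O(\varepsilon)$.

Put $q=\varepsilon B+\nabla w$. The argument of Lemma 3 gives $w=\min_{|v|\le\beta}(L(v)+q\cdot v)$, because every path stays within distance $\rho$ of its start for a time $\rho/\beta$. By (15), $w=-H(q)$.

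Define $p=\pi(q)$. Then $w=-c(p)$, and $p$ has Lipschitz constant $O(\varepsilon)$. So $y(\theta)=\theta+p(\theta)$ is a bijection.

**Step 3: incentives.** Put $\theta_r=\theta+rh$ and $p_r=p(\theta_r)$. Differentiating $w=-c(p)$ gives, almost everywhere,
$$\varepsilon B(\theta_r)\cdot h=\nabla c(p_r)\cdot(h+p_r').$$
The payoff from imitating $\theta_r$ is $G(r)=\varepsilon V(\theta,\theta_r)-c(p_r+rh)$. Therefore
$$G'(r)=\varepsilon\big(\nabla_aV(\theta,\theta_r)-B(\theta_r)\big)\cdot h-\big(\nabla c(p_r+rh)-\nabla c(p_r)\big)\cdot(h+p_r')\le r|h|^2(C\varepsilon-\mu).$$
For small $\varepsilon$, no deviation is profitable. ∎
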